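\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,indentfirst}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Defin}[Th]{Definition}
\newtheorem{Rk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pf}{\noindent\underline{Proof}: }
\newcommand{\fin}{\begin{flushright}$\Box$\end{flushright}}

\title{The critical exponent for mass conservation in a kinetic model of coagulation-fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

We study mass conservation for large solutions of the kinetic coagulation-fragmentation equation in space dimension $d\leq3$. The coagulation kernel is positive semidefinite, the fragmentation rate is bounded and the initial datum has finite Fisher information. We show that the critical growth exponent for this class of kernels is exactly $1-d/2$. Up to and including this exponent, mass, momentum and energy are conserved for all times. Above it, we build a kernel and a datum whose unique solution loses nearly all its mass in finite time. For pure coagulation with constant kernel on the torus, we also prove that large solutions become spatially homogeneous and self-similar.

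\section{Introduction}

Mass is conserved in each merger and in each break-up, but a statistical description of these events need not conserve it. Particles may reach an infinite size in finite time, and this is called gelation. We first recall what is known for models of increasing precision, and then turn to the kinetic one.

\subsection{The homogeneous model}

For a density $f(t,m)$, the decisive quantity is the growth exponent $\lambda$ of the coagulation kernel, and its critical value is $1$. Mass is conserved for kernels with at most linear growth \cite{BC}, and it is lost for the usual kernels with $\lambda>1$ \cite{EMP}. For the constant kernel, solutions of finite mass approach a self-similar profile, see \cite{MP}. Spatially homogeneous particles which also carry a momentum are studied in \cite{FM}, and the corresponding self-similar behaviour for the constant kernel is obtained in \cite{EM}.

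\subsection{Spatially inhomogeneous models}

For diffusing particles, parabolic estimates limit the concentration in space. They give mass conservation for large classes of kernels \cite{HR,CDF,Bo}. For sedimenting particles, mass-conserving solutions are built for short times in \cite{CNV}.

In a kinetic model there is no such regularization, and mergers, which dissipate kinetic energy, favour concentration. Global existence is due to Escobedo, Lauren\c{c}ot and Mischler \cite{ELM} for coagulation, and to Broizat \cite{Br} when fragmentation is added. Mass conservation is singled out in \cite{Br} as an open problem, even without fragmentation, and self-similarity is mentioned there as known only in the homogeneous case. We are not aware of a published answer to either question for large inhomogeneous data. We address both of them here.

\subsection{Description of the model, results and outline of the paper}

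We use the model of \cite{Br}. A particle has a mass $m>0$, a momentum $p\in\R^3$ and an internal energy $e>0$. Its total energy is $E=e+|p|^2/(2m)$. We describe its state by
$$y=(m,p,E)\in Y:=\{m>0,\ |p|^2<2mE\}.$$
Then $Y$ is a convex cone, $dy=dm\,dp\,de$, and a merger is the vector addition $y'=y+y^\star$. The position $x$ lies in $\Omega=\R^d$ or $\Omega=\T^d=\R^d/\mathbb{Z}^d$, with $d\in\{1,2,3\}$, and $v$ denotes the first $d$ components of $p/m$. The cases $d<3$ describe flows which do not depend on some coordinates. With $f^\star=f(t,x,y^\star)$ and $f'=f(t,x,y')$, the equation is
$$\partial_tf+v\cdot\nabla_xf=Q_c^+(f,f)-fLf+Q_f^+(f)-\tfrac12B_1f,\eqno(ECF)$$
where, all functions being extended by zero outside $Y$,
\begin{align*}
Q_c^+(f,f)&=\frac12\int_YA(y^\star,y-y^\star)f(y^\star)f(y-y^\star)\,dy^\star,& Lf&=\int_YA(y,y^\star)f^\star dy^\star,\\
Q_f^+(f)&=\int_YB(y',y)f'\,dy',& B_1(y')&=\int_YB(y',y)\,dy.
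\end{align*}
An integral written without a domain is taken over $x$ and all the state variables which appear in it.

The following assumptions hold throughout. The kernel $B\geq0$ vanishes unless $y'-y\in Y$, and
\begin{equation}\label{hB}
B(y',y)=B(y',y'-y),\qquad \overline B:=\sup B_1<\infty.
\end{equation}
The kernel $A\geq0$ is symmetric, locally integrable on $Y^2$ and \textit{positive semidefinite}. By this we mean that, for all measurable $g,h\geq0$ on $Y$,
\begin{equation}\label{hA}
2\langle g,h\rangle\leq\langle g,g\rangle+\langle h,h\rangle,\qquad\mbox{where}\quad\langle g,h\rangle:=\iint_{Y^2}A\,g\,h^\star dy\,dy^\star.
\end{equation}

\begin{Rk}
Every product $\kappa(y)\kappa(y^\star)$ with $\kappa\geq0$ satisfies \eqref{hA}, and so do sums and integrals of such products. This covers the constant kernel, $(mm^\star)^{a}$, $(1+m+m^\star)^{-a}$ for $a>0$, $e^{-|v-v^\star|^2}$, and $|v-v^\star|^{-a}$ for $0<a<d$. The Brownian and hard-sphere kernels are not covered.
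\end{Rk}

Under these assumptions, each nonnegative $f^0\in L^1$ gives rise to a unique global solution (Proposition \ref{wp}). We say that $A$ has \textit{growth $\lambda$} if
$$A(y,y^\star)\leq C(1+m)^{\lambda/2}(1+m^\star)^{\lambda/2}.$$
We denote the total number, the total mass and the Fisher information in position by
$$N(t)=\int f(t),\qquad M(t)=\int mf(t),\qquad I(f)=\int|\nabla_x\sqrt f|^2.$$
Our main result is the following.

\begin{Th}\label{main}
Let $\lambda_c:=1-d/2$.

(i) Assume that $A$ has growth $\lambda\leq\lambda_c$, and let $f^0\geq0$ satisfy
\begin{equation}\label{data}
\int(1+m)f^0<\infty,\qquad I(f^0)<\infty.
\end{equation}
Then $M(t)=M(0)$ for all $t\geq0$. If $\int Ef^0<\infty$, the total momentum and the total energy are conserved too.

(ii) Let $\lambda>\lambda_c$, $B=0$ and $\eps>0$. There exist a positive semidefinite kernel of growth $\lambda$ and a datum $f^0\neq0$ satisfying \eqref{data}, with finite energy and bounded positions and velocities, such that $M(1)\leq\eps M(0)$.

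(iii) If the condition $I(f^0)<\infty$ is removed, assertion (ii) also holds for $\lambda=\lambda_c$.
\end{Th}

Thus the critical exponent is $-1/2$ in dimension three, and two is the largest dimension in which all bounded positive semidefinite kernels conserve mass. Neither smallness, nor the structure, truncation and comparison assumptions of \cite{Br} are needed in (i).

\begin{Rk}
The exponent is optimal for the class of kernels, and the kernel in (ii) is designed for that purpose. The theorem does not say that every kernel with $\lambda>\lambda_c$ produces gelation. In particular, we leave open whether the constant kernel conserves mass when $d=3$.
\end{Rk}

Our second result describes large times. It uses the Fisher information in velocity,
$$J(f)=\sum_{i=1}^d\int m^2|\partial_{p_i}\sqrt f|^2,$$
where the derivatives are taken at fixed $m$ and $e$.

\begin{Th}\label{scaling}
Let $\Omega=\T^d$, $A=1$, $B=0$, and let $f^0\geq0$, $f^0\neq0$, satisfy $\int(1+m)f^0+J(f^0)<\infty$.

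(i) For $d\leq3$, there exists $M_\infty\in\,]0,M(0)]$ such that, for every bounded continuous $\varphi$ on $[0,+\infty[$,
$$t\int_Y\varphi\Big(\frac mt\Big)f(t,x,y)\,dy\ \underset{t\to\infty}{\longrightarrow}\ \frac4{M_\infty}\int_0^\infty\varphi(\mu)e^{-2\mu/M_\infty}d\mu\qquad\mbox{in }L^2(\T^d).$$

(ii) Assume also that $d\leq2$ and $I(f^0)+\int(m^2+|p|^2)f^0<\infty$. Set $M=M(0)$ and $v_0=M^{-1}\int pf^0$. There exists a positive definite matrix $\Sigma$ such that, for every bounded Lipschitz function $\varphi$,
$$t\int_Y\varphi\Big(\frac mt,\frac{p-mv_0}{\sqrt t}\Big)f\,dy\ \underset{t\to\infty}{\longrightarrow}\ \frac4M\int_0^\infty\!\!\int_{\R^3}\varphi(\mu,q)\,\frac{e^{-\frac{2\mu}M-\frac{q\cdot\Sigma^{-1}q}{2\mu}}}{\sqrt{\det(2\pi\mu\Sigma)}}\,dq\,d\mu$$
in $L^2(\T^d)$.
\end{Th}

The limits are the self-similar profiles of the homogeneous theory \cite{MP,EM}. What is new is that they attract inhomogeneous solutions of any size.

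Section 2 contains the tool on which the positive results rest, a stability estimate for $\sqrt f$ in $L^2$. Its algebra is elementary and does not involve the position, and we claim no priority for it. It combines \eqref{hA} with the classical fact that a Markov kernel decreases the Hellinger distance. Comparing a solution with its translates and its Galilean images, we then bound its Fisher information. This is in the spirit of Stam's inequality \cite{St} and of the work of Guillen and Silvestre on the homogeneous Landau equation \cite{GS}. Positive semidefinite kernels are also used in \cite{KM}, to estimate gelation times in a model without transport. Section 3 proves part (i) of Theorem \ref{main}, Section 4 proves parts (ii) and (iii), and Section 5 proves Theorem \ref{scaling}.

\subsection{The notion of solution}

\begin{Defin}
A solution of $(ECF)$ is a nonnegative function $f\in C([0,+\infty[,L^1(\Omega\times Y))$ such that $fLf\in L^1(]0,T[\times\Omega\times Y)$ for all $T>0$, and such that $(ECF)$ holds in integrated form along almost every characteristic $t\mapsto(x+tv,y)$.
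\end{Defin}

All four reaction terms are then integrable, so $f$ is also a distributional and a renormalized solution \cite{DL}. By Fubini's theorem, for every bounded measurable $\Phi(y)$,
\begin{equation}\label{weak}
\frac d{dt}\int\Phi f=\frac12\int Aff^\star(\Phi'-\Phi-\Phi^\star)+\frac12\int Bf'(\Phi+\Phi^\star-\Phi').
\end{equation}

\begin{Rk}
The integrability of $fLf$ is a mild requirement. Let $\Phi=\ind_{\{m+E\leq R\}}$, and suppose only that $\Phi Q_c^+(f,f)$ is integrable on $]0,T[\times\Omega\times Y$ for every $R$. The equation shows that $\Phi fLf$ is integrable. Since $\Phi'\leq\Phi$, we have $\int\Phi Q_c^+(f,f)\leq\frac12\int\Phi fLf$. Hence $\frac12\int_0^T\!\int\Phi fLf\leq N(0)+\overline B\int_0^TN$, and we may let $R\to\infty$. The estimate of the gain term in \cite[Section 3.2]{Br} is uniform in the spatial ball, so this applies to the solutions built there.
\end{Rk}

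\section{\textit{A priori} estimates and well-posedness}

\begin{Prop}\label{wp}
For each nonnegative $f^0\in L^1(\Omega\times Y)$, there exists a unique solution with $f(0)=f^0$. Any two solutions satisfy
\begin{equation}\label{stab}
\|\sqrt{f(t)}-\sqrt{g(t)}\|_2^2\leq e^{\overline Bt/2}\|\sqrt{f^0}-\sqrt{g^0}\|_2^2.
\end{equation}
Moreover,
\begin{equation}\label{fisher}
N(t)\leq e^{\overline Bt/2}N(0),\qquad I(f(t))\leq e^{\overline Bt/2}I(f^0).
\end{equation}
\end{Prop}

\subsection{The equation with a given gain term}

Fix $T>0$. For a nonnegative $G\in L^1(]0,T[\times\Omega\times Y)$, we consider
\begin{equation}\label{abs}
\partial_tf+v\cdot\nabla_xf+f\,(Lf+B_1/2)=G,
\end{equation}
with the same notion of solution. For a pair $\Xi=(\xi(x,y,y^\star),\zeta(x,y))$ and a density $f$, we set
$$|\Xi|^2:=\frac12\int A\xi^2+\int B_1\zeta^2,\qquad\Xi_f:=(\sqrt{ff^\star},\sqrt f).$$

\begin{Lemma}\label{hell}
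If $f$ and $g$ solve \eqref{abs} with sources $G$ and $\tilde G$, then, in the sense of distributions,
$$\frac d{dt}\|\sqrt f-\sqrt g\|_2^2+|\Xi_f-\Xi_g|^2\leq\|\sqrt G-\sqrt{\tilde G}\|_2^2+\frac{\overline B}2\|\sqrt f-\sqrt g\|_2^2.$$
\end{Lemma}

\pf Let $h=\sqrt{fg}$. Since $2hh^\star\leq ff^\star+gg^\star$, the function $hLh$ is integrable, and so are $hLf$ and $hLg$ by \eqref{hA}. Let $r=\sqrt{(g+\eps)/(f+\eps)}$. Along almost every characteristic,
$$2\frac d{dt}\sqrt{(f+\eps)(g+\eps)}=rG+\frac{\tilde G}r-rf\Big(Lf+\frac{B_1}2\Big)-\frac gr\Big(Lg+\frac{B_1}2\Big).$$
We have $rG+\tilde G/r\geq2\sqrt{G\tilde G}$. Moreover $rf\leq h+f$, $g/r\leq h+g$, and both $rf$ and $g/r$ tend to $h$ as $\eps\to0$. We pass to the limit by dominated convergence and integrate over the characteristics. This gives
\begin{align*}
\frac d{dt}\int(f+g-2h)\leq{}&\|\sqrt G-\sqrt{\tilde G}\|_2^2-\frac12\int B_1(\sqrt f-\sqrt g)^2\\
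&+\int_\Omega\big(\langle h,f\rangle+\langle h,g\rangle-\langle f,f\rangle-\langle g,g\rangle\big)dx.
\end{align*}
By \eqref{hA}, the last integrand is at most
$$\langle h,h\rangle-\frac12\langle f,f\rangle-\frac12\langle g,g\rangle=-\frac12\iint_{Y^2}A\big(\sqrt{ff^\star}-\sqrt{gg^\star}\big)^2dy\,dy^\star,$$
and the lemma follows.\fin

\begin{Lemma}
For all nonnegative integrable $f^0$ and $G$, equation \eqref{abs} has a unique solution with $f(0)=f^0$.
\end{Lemma}

\pf Uniqueness follows from Lemma \ref{hell}. Assume first that $f^0$ and $G$ are bounded and compactly supported. We use the iteration of Kaniel and Shinbrot \cite{KS}. Let $\Gamma g$ be the solution of the linear problem in which $Lf$ is replaced by $Lg$. The map $\Gamma$ reverses the order, and $\Gamma0$ is bounded and compactly supported. Since $A\in L^1_{loc}$, the function $\sup_{t,x}L(\Gamma0)$ is locally integrable in $y$.

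The even iterates $\Gamma^{2j}0$ increase to some $g_-$, and the odd ones decrease to some $g_+$, with $g_-\leq g_+\leq\Gamma0$. By dominated convergence, $g_\pm=\Gamma g_\mp$. The symmetry of $A$ gives $\int g_+Lg_-=\int g_-Lg_+$. Subtracting the two integrated equations, we get $\int(g_+-g_-)(t)\leq0$. So $g_+=g_-$ is a solution.

In general, we approximate $f^0$ and $G$ in $L^1$ by such functions. By Lemma \ref{hell}, the solutions $f_j$ converge in $C([0,T],L^1)$ to some $f$, and $(Af_jf_j^\star)^{1/2}$ is a Cauchy sequence in $L^2$. Its limit is $(Aff^\star)^{1/2}$, as an almost everywhere convergent subsequence shows. Hence $f_jLf_j\to fLf$ in $L^1$, and $f$ is a solution.\fin

\subsection{Proof of Proposition \ref{wp}}

To a pair $\Xi$, we associate the source
$$G[\Xi](y)=\frac12\int_Y(A\xi^2)(y^\star,y-y^\star)\,dy^\star+\int_YB(y',y)\zeta(y')^2dy'.$$
Then $(ECF)$ is \eqref{abs} with $G=G[\Xi_f]$. We have $\int G[\Xi]=|\Xi|^2$. Since $\Xi\mapsto\sqrt{G[\Xi]}$ is a seminorm at each point,
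\begin{equation}\label{markov}
\big\|\sqrt{G[\Xi]}-\sqrt{G[\tilde\Xi]}\big\|_2\leq|\Xi-\tilde\Xi|.
\end{equation}
With Lemma \ref{hell}, this gives \eqref{stab} and uniqueness. Taking $g=0$, and then $g=f(t,x+a,y)$ with $a\to0$ along each axis, we obtain \eqref{fisher}.

For existence, we work in the Hilbert space with norm $\|\Xi\|^2=\int_0^Te^{-2\overline Bt}|\Xi(t)|^2dt$. Let $\mathcal S\Xi=\Xi_f$, where $f$ solves \eqref{abs} with datum $f^0$ and source $G[\Xi]$. By Lemma \ref{hell} and \eqref{markov}, the map $\mathcal S$ is $1$-Lipschitz. Integrating \eqref{abs}, we find
$$\frac{dN}{dt}+2|\Xi_f|^2\leq|\Xi|^2+\frac32\overline BN,\qquad\mbox{whence}\qquad2\|\mathcal S\Xi\|^2\leq N(0)+\|\Xi\|^2.$$
So $\mathcal S$ preserves the ball $\|\Xi\|^2\leq N(0)$. By Browder's theorem \cite{Brow}, a $1$-Lipschitz map of a closed ball of a Hilbert space into itself has a fixed point. This provides a solution on $[0,T]$, and $T$ is arbitrary.\fin

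\section{Conservation up to the critical exponent}

We prove Theorem \ref{main} (i). The Fisher information prevents heavy particles, which are few, from gathering in too small a volume.

\begin{Lemma}\label{gn}
Let $d/4\leq\vartheta<1$. For every weight $W(y)\geq0$,
$$\Big\|\int_YW^{1-\vartheta}f\,dy\Big\|_{L^2(\Omega)}\leq C\Big(\int Wf\Big)^{1-\vartheta}\Big(\int f+I(f)\Big)^{\vartheta}.$$
\end{Lemma}

\pf For fixed $y$, we apply the Gagliardo-Nirenberg inequality to $u=\sqrt{f(\cdot,y)}$:
$$\|f(\cdot,y)\|_2=\|u\|_4^2\leq C\|u\|_2^{2(1-\vartheta)}\|u\|_{H^1}^{2\vartheta}.$$
We conclude by the inequalities of Minkowski and H\"older in $y$.\fin

Let $W\geq0$ be a linear function on $Y$ with $\int Wf^0<\infty$. It suffices to show that $\int Wf$ is constant, because we can take $W=m$, $W=E$ and $W=m+E+p_i$. For $z,z^\star\geq0$, set $\chi_\eps(z)=(1-e^{-\eps z})/\eps$ and
$$D_\eps(z,z^\star):=\chi_\eps(z)+\chi_\eps(z^\star)-\chi_\eps(z+z^\star)=\eps\chi_\eps(z)\chi_\eps(z^\star).$$
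Then $0\leq D_\eps\leq\min(\chi_\eps(z),\chi_\eps(z^\star))\leq\sqrt{zz^\star}$, and $D_\eps\to0$ as $\eps\to0$.

\medskip\noindent\textit{Upper bound.} We take $\Phi=\chi_\eps(W)$ in \eqref{weak}. The coagulation term is nonpositive, and the fragmentation term is at most $\frac12\overline B\int\Phi f$. By Gronwall's lemma, $\int Wf$ is locally bounded in time. The fragmentation term therefore tends to $0$ with $\eps$, by dominated convergence. So $\int Wf(t)\leq\int Wf^0$, and in particular $M(t)\leq M(0)$.

\medskip\noindent\textit{Lower bound.} Since $(\lambda+1)/2\leq1-d/4$, Lemma \ref{gn} and \eqref{fisher} give
\begin{equation}\label{flux}
\int_0^T\!\!\int A\sqrt{mm^\star}ff^\star\leq C\int_0^T\Big\|\int_Y(1+m)^{1-d/4}f\,dy\Big\|_2^2dt<\infty.
\end{equation}
Let $w=\min(W,Km)$ and $\Phi=\chi_\eps(w)$. We have $w'\geq w+w^\star$, so that
$$\Phi'-\Phi-\Phi^\star\geq-D_\eps(w,w^\star),\qquad D_\eps(w,w^\star)\leq K\sqrt{mm^\star},\qquad|\Phi'-\Phi-\Phi^\star|\leq W'.$$
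Thanks to \eqref{flux}, we can let $\eps\to0$ in \eqref{weak}, and we obtain
$$\int wf(t)\geq\int wf^0-\frac12\int_0^t\!\!\int Bf'(w'-w-w^\star).$$
As $K\to\infty$, the last bracket tends to $0$ and remains between $0$ and $W'$. Thus $\int Wf(t)\geq\int Wf^0$.\fin

\section{Gelation above the critical exponent}

We prove Theorem \ref{main} (ii) and (iii). Nearly all the mass will be carried by particles which we call \textit{clusters}. At stage $k$, they have a mass close to $R=2^k$ and lie in a cube of size $R^{-\gamma}$. They go through four reactions:
\begin{itemize}
\item they are activated, at a prescribed time, by a beam of light particles;
\item they merge in pairs;
\item they capture a marker, which records their position in their energy;
\item they capture a particle whose momentum steers them into the next cube.
\end{itemize}
All the light particles are present in the initial datum. The reactions are fast enough if $1-\gamma d<\lambda$, and the beams have a finite total Fisher information if $\gamma<1/2$. These conditions are compatible exactly when $\lambda>\lambda_c$.

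The difficulty comes from \eqref{hA}: two species cannot react with each other unless each reacts with itself. To make these unwanted reactions rare, we need a bound on the density of the clusters which does not deteriorate from one stage to the next.

\subsection{Scales and units}

For (ii), we choose $\gamma\in[2/5,1/2[$ with $1-\gamma d<\lambda$. For (iii), we take $\gamma=11/20$. In both cases $2^\gamma\leq3/2$. We fix $\theta>0$ such that
\begin{equation}\label{theta}
100\,\theta\,(1+|\lambda|)<\min(|1-2\gamma|,\ \lambda-1+\gamma d).
\end{equation}
For $k\geq k_0$, we set $R_k=2^k$, $\ell_k=R_k^{-\gamma}$, $\eta_k=R_k^{-\theta}$ and
$$t_{k_0}=\eta_{k_0},\quad t_{k+1}=t_k+\eta_k,\qquad E_{k_0}=R_{k_0},\quad E_{k+1}=2E_k+200R_k\ell_k.$$
The constants $c,C>0$ below depend neither on $k$ nor on $k_0$. We take $k_0$ large, in particular so that $\sup t_k\leq1/100$. In this section $|\cdot|$ is the maximum norm. We follow the solution up to the physical time $1$. It stays in a small neighbourhood of $x=0$, so that there is no difference between $\R^d$ and $\T^d$.

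When $k$ is fixed, we drop the index from $R,\ell,\eta$ and use the \textit{units of stage $k$}. The origin of time is $t_k$. Time, length, mass, momentum, total energy and number of particles are measured respectively in units of
$$\eta,\qquad\ell,\qquad R,\qquad R\ell/\eta,\qquad R\ell,\qquad1/R.$$
The equation keeps its form, the kernel being multiplied by $\eta R^{-1}\ell^{-d}$. The initial time lies in $[-1/\eta,-1]$, and the condition defining $Y$ becomes $\ell\eta^{-2}|p|^2<2mE$. The useful reactions take place during a time of order
$$b:=\eta^{15}.$$

\subsection{The kernel and the initial datum}

We work in the units of stage $k$, and set $H=E_k/(R\ell)$ and $\delta=1/100$. A \textit{beam} with set of states $\cK$, intensity $\Lambda$, shape $\psi$ and central time $s$ is the solution of free transport
$$\bar g(t,x,y)=\Lambda\,\psi(x-(t-s)v)\,\frac{\ind_\cK(y)}{\operatorname{meas}\cK}.$$
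Shapes are fixed functions with $0\leq\psi\leq1$ and $\sqrt\psi$ smooth. The \textit{standard shape} equals $1$ for $|x|\leq2$ and vanishes for $|x|\geq3$. The letters $I_0,I_2,I_{3,i}$ denote short closed intervals of positive length. We choose them so that, in physical units, all these intervals and their images by $m\mapsto2m$, over all the stages, are pairwise disjoint. This is possible because only finitely many of them are required to meet any bounded range of masses.

The clusters arrive in the set
$$\cC_0=\{1\leq m\leq1+t_k,\ |p|\leq1,\ 0\leq E-H\leq1\}.$$

\noindent\textit{Activation.} With $I_0\subset[\eta^{50},2\eta^{50}]$, let
$$\cK_0=\{m\in I_0,\ p/m\in(5/b,0,0)+[0,1]^3,\ 10\leq E\leq11\}.$$
It carries a beam of standard shape, with $\Lambda=\eta^{-49}$ and $s=0$. We set $\cC_1=\cC_0+\cK_0$.

\medskip\noindent\textit{Pairing.} We set $\cC_2=\cC_1+\cC_1$.

\medskip\noindent\textit{Marking.} Let $\sigma_1,\dots,\sigma_{2^d}$ be the points of $\{-1,1\}^d$, completed by zeros when they are used in $\R^3$. With $I_2\subset[\eta^{50},2\eta^{50}]$, let
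$$\cK_{2,j}=\{m\in I_2,\ |p/m|\leq1,\ 10j\leq E\leq10j+1\}.$$
It carries a beam with $\Lambda=\eta^{-49}$ and $s=0$, whose shape equals $1$ for $|x-\sigma_j/2|\leq0.51$ and vanishes for $|x-\sigma_j/2|\geq0.52$. We treat the sum of these beams as a single beam on $\cK_2=\bigcup_j\cK_{2,j}$, and set $\cC_3=\cC_2+\cK_2$.

\medskip\noindent\textit{Steering.} We partition $\cC_3$ into at most $C$ Borel sets $\cC_{3,i}$. Each is contained in one set $\cC_2+\cK_{2,j}$, and on each of them the coordinates of $(p,E)$ vary by at most $\delta$. We choose $I_{3,i}\subset[\delta b/10,\delta b/5]$, and let $\cK_{3,i}$ be the product of $I_{3,i}$ by a cube of side $\delta$ in $(p,E)$. We place this cube so that $|p_1|\geq\delta$ on it, and so that
\begin{equation}\label{target}
|p+\sigma_j|\leq5\delta,\qquad0\leq E-2H-200\leq2\delta\qquad\mbox{on }\cC_{3,i}+\cK_{3,i}.
\end{equation}
Indeed, we can first obtain \eqref{target} with $2\delta$ instead of $5\delta$, and then shift $p_1$ by at most $3\delta$. The set $\cK_{3,i}$ carries a beam of standard shape, with $\Lambda=\eta^{-14}$ and $s=5b$. Its velocities satisfy $|v_1|\geq5/b$ and $|p/m|\leq C/b$.

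\medskip
The kernel $A$ is the sum, over all the stages, of the following products $\kappa(y)\kappa(y^\star)$. For pairing, $\kappa=\eta^{-17/2}\ind_{\cC_1}$. For the other reactions, $\kappa=\alpha\ind_\cC+\beta\ind_\cK$, with the values below.
$$\begin{array}{c|c|c|c|c}
(\cC,\cK)&\alpha&\beta&\Lambda&\mbox{time window}\\\hline
(\cC_0,\cK_0)&\eta^7&\eta^{26}&\eta^{-49}&[0,cb]\\
(\cC_2,\cK_2)&\eta^7&\eta^{26}&\eta^{-49}&[2b,3b]\\
(\cC_{3,i},\cK_{3,i})&\eta^{-5/2}&\eta^{1/2}&\eta^{-14}&[5b,5b+cb]
\end{array}$$
We write $n_g=\int_Yg\,dy$. For a small $c<1$, we have $n_{\bar g}\geq\Lambda$ on $\{|x|\leq1\}$ during the time window. In each row,
\begin{equation}\label{beam}
\beta\leq\alpha,\qquad\alpha\beta\Lambda=\frac1{\eta b},\qquad\beta^2\int_{-1/\eta}^{6b}\|n_{\bar g}\|_\infty dt\leq C\eta.
\end{equation}
For the first two rows, the last bound follows from $n_{\bar g}\leq2^d\Lambda$. For the third one, $v_1$ is uniformly distributed, at fixed $m$, on an interval of length at least $5/b$. Thus $n_{\bar g}\leq C\Lambda\min(1,b/|t-s|)$, whose integral is at most $C\Lambda b\log(1/\eta)$.

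The datum $f^0$ is the sum of all the beams at the initial time and of a first population of clusters. In the units of stage $k_0$, this population has total number $1$. It is uniform on $\cC_0\cap\{|p|\leq1/4\}$, with a fixed spatial profile which has a smooth square root and is supported in $|x|\leq1/2$.

\begin{Lemma}\label{adm}
The kernel and the datum have the properties required in Theorem \ref{main}, and $M(0)\leq1+C\eta_{k_0}$. The supports of the functions $\kappa$ are pairwise disjoint. No reaction produces a particle in a set $\cK$, and the sets $\cC$ are fed only through the chain
$$\cC_0\to\cC_1\to\cC_2\to\cC_3\to\cC_0\mbox{ of the next stage}.$$
\end{Lemma}

\pf On all our sets, $|p|^2/m\leq C/b$ and $E\geq1$. They lie in $Y$ because $\ell\eta^{-17}$ is small, and their physical velocities are at most $C\ell\eta^{-16}$.

In physical units, the beams of stage $k$ have a mass at most $C\eta$, a number at most $C\eta^{-49}/R$, an energy at most $C\ell\eta^{-49}$, and a Fisher information at most $CR^{2\gamma-1}\eta^{-49}$. By \eqref{theta}, the first three quantities are summable in $k$, and so is the last one if $\gamma<1/2$. The kernel of stage $k$ is at most $\eta^{-18}R^{1-\gamma d}$, and it involves masses in $[\eta^{50}R,3R]$. By \eqref{theta} again, it has growth $\lambda$, uniformly in $k$.

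From one stage to the next, the unit of mass is multiplied by $2$, and those of momentum and energy by at least $4/3$. The masses captured by a cluster during a stage add up to at most $Cb\leq\eta$. So \eqref{target} shows that $\cC_{3,i}+\cK_{3,i}$ lies in the next set $\cC_0$.

It remains to separate the sets. In physical units, $E<m/2$ on the sets $\cK$ and $\cK+\cK$, and these are separated from each other by their masses. On all the sets which involve clusters, $E>m/2$, and $m/R_{k+1}\in[1,1.01]$ for exactly one $k\geq k_0-1$. For $k=k_0-1$, only the first sets $\cC_0$ and $\cC_1$ occur. For $k\geq k_0$, the quantity $(E-2E_k)/(R_k\ell_k)$ is
\begin{itemize}
\item negative on the sets $\cC_2+\cC_2$ and $\cC_3+\cC_3$ of stage $k-1$;
\item in $[0,2]$ on $\cC_0+\cC_0$, in $[20,24]$ on $\cC_2$, and in $10j+[20,25]$ on $\cC_2+\cK_{2,j}$, for stage $k$;
\item at least $200$ on the sets $\cC_0$ and $\cC_1$ of stage $k+1$.
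\end{itemize}
Finally, the sets $\cC_0$ and $\cC_1$ of a given stage are separated by their energies.\fin

In particular, the products of the unwanted reactions never react again.

\subsection{Control of the densities}

A bound on $\|n_h\|_\infty$ is not preserved by free transport, so we use a stronger norm. We call a Borel function $\phi(x,m,v)\geq0$ \textit{admissible} if
$$\int_{\R^d}\phi(x,m,ax+w)\,dx\leq1\qquad\mbox{for all }m>0,\ a\geq0,\ w\in\R^d.$$
For $h(x,y)\geq0$, we set $[h]=\sup\int\phi h$, the supremum being taken over admissible functions. This quantity is monotone in $h$ and satisfies Minkowski's integral inequality. It is at most doubled when we pass to the units of the next stage. We write $\mathcal T_th=h(x-tv,y)$, and $*$ for the convolution in $y$ at fixed $x$.

\begin{Lemma}\label{norm}
For $g,h\geq0$ and $t>0$,
$$\|n_h\|_\infty\leq[h]\leq\int_Y\sup_xh\,dy,\qquad[\mathcal T_th]\leq[h],\qquad[h*g]\leq[h][g].$$
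If $g\leq\bar g$, where $\bar g$ is a steering beam, and if $h$ is supported in $\{m\leq3\}$, then
\begin{equation}\label{disp}
[\mathcal T_t(h*g)]\leq C\Lambda\,t^{-d}\|h\|_1.
\end{equation}
\end{Lemma}

\pf We get the first inequality by taking $\phi=\phi(x)$, and the second by taking $a=0$. Let $\phi$ be admissible. The change of variables $x\mapsto(1+ta)x+tw$ shows that $\phi(x+tv,m,v)$ is admissible, which gives the third inequality.

For fixed $m,a,w$, the function
$$(x,m^\star,v^\star)\longmapsto\phi\Big(x,m+m^\star,\frac{m(ax+w)+m^\star v^\star}{m+m^\star}\Big)$$
is admissible, so its integral against $g(x,y^\star)$ is at most $[g]$. This means that
$$(x,m,v)\longmapsto\frac1{[g]}\int_Y\phi\Big(x,m+m^\star,\frac{mv+m^\star v^\star}{m+m^\star}\Big)g(x,y^\star)\,dy^\star$$
is admissible. Integrating it against $h$, we obtain the fourth inequality.

For \eqref{disp}, fix $x,y$ and $m^\star$. When $p^\star$ is uniform in a cube of side $\delta$, the velocity $v'$ of $y+y^\star$ has a density at most $(4/\delta)^d$. We conclude because
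$$\int_{\R^d}\phi(x+tv',m',v')\,dv'=t^{-d}\int_{\R^d}\phi\Big(z,m',\frac{z-x}t\Big)dz\leq t^{-d}.$$
\fin

From now on, $f$ is the solution given by Proposition \ref{wp}.

\begin{Lemma}\label{capture}
Consider one row of the table, and let $h=f\ind_\cC$. Assume that the total number of particles which enter $\cC$ is at most $1$, that $h$ is supported in $|x|\leq1$ during the time window, and that
\begin{equation}\label{small}
\alpha^2\int_{t\leq6b}[h(t)]\,dt\leq C\eta.
\end{equation}
Then at most $C\eta$ particles are lost in reactions $\cC+\cC$ before time $6b$. The number of reactions $\cC+\cK$ before the end of the window is at least the number of particles which entered $\cC$ before its beginning, minus $C\eta$.
\end{Lemma}

\pf The number of particles which entered $\cC$ before time $t$ equals
$$\|h(t)\|_1+\alpha^2\int^t\!\!\int n_h^2+\alpha\beta\int^t\!\!\int n_hn_g,\qquad\mbox{where }g=f\ind_\cK.$$
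For $t\leq6b$, the second term is at most $C\eta$ by \eqref{small}. The function $g$ has no source, and its loss rate is $\beta(\alpha n_h+\beta n_g)$. Hence $g\leq\bar g$, and then $g\geq e^{-C\eta}\bar g\geq\bar g/2$ for $t\leq6b$, by \eqref{beam} and \eqref{small}. During the window, we thus have $\alpha\beta n_g\geq1/(2\eta b)$ on the support of $h$. The third term is at most $1$ and the window has length at least $cb$, so $\|h(t)\|_1\leq C\eta$ at some time of the window. We use the identity at that time.\fin

\subsection{The induction}

Let $h_i=f\ind_{\cC_i}$. We say that stage $k$ is \textit{well prepared} if, in its own units,
\begin{itemize}
\item[(a)] $h_0$ is supported in $|x-tv|\leq0.9$;
\item[(b)] $[h_0(t)]\leq\eta^{-11}$ for all $t$, and $[h_0(t)]\leq\eta^{-2}$ for $t\geq-b$;
\item[(c)] no particle enters $\cC_0$ after time $-b$, and the number $\nu_k$ of those which entered it, or were there initially, is at most $1$.
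\end{itemize}
Stage $k_0$ starts at time $-1$, and it is well prepared with $\nu_{k_0}=1$, by Lemma \ref{norm}.

\begin{Prop}\label{step}
If stage $k$ is well prepared, so is stage $k+1$, and $\nu_{k+1}\geq\nu_k-C\eta_k$.
\end{Prop}

\pf We repeatedly bound a density by the free transport of its source. The number of particles which ever enter $\cC_1$ is at most $1$. It is at most $1/2$ for $\cC_2$, for $\cC_3$ and for the next set $\cC_0$, whose density we denote by $h_4$.

\medskip\noindent\textit{Supports.} By (a), $h_0$ is supported in $|x|\leq0.9+|t|$. It can meet the activating beam only if $5|t|/b\leq3.9+|t|$, which forces $|t|\leq b$. Therefore $h_1,h_2,h_3$ vanish for $t<-b$. Their velocities are at most $2$, so they are supported in $|x|\leq0.9+b+2(t+b)$. In particular $|x|\leq1$ on their supports for $t\leq6b$.

Next, $h_3$ can meet a steering beam only if $5|t-5b|/b\leq4+2|t-5b|$, which forces $t\in[4b,6b]$. At such a time, a cluster which carries a marker of type $j$ satisfies $|x-\sigma_j/2|\leq0.53$. After steering, its mass is in $[2,2.02]$, and \eqref{target} gives $|v+\sigma_j/2|\leq0.03$. At time $1$, which is the origin of time for the next stage, its line thus passes through a point with $|x|\leq0.57$. Since $0.57\cdot2^\gamma\leq0.9$, this proves (a) for stage $k+1$. Property (c) follows too, because the unit of number is halved.

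\medskip\noindent\textit{Densities.} The sources of $h_1$, $h_3$ and $h_4$ are sums of at most $C$ terms $\alpha\beta\,h*g$, with $[g]\leq2^d\Lambda$. The source of $h_2$ is $h_1*h_1/(2\eta^2b)$. For $-b\leq t\leq6b$, Lemma \ref{norm}, \eqref{beam} and the second bound in (b) give successively
$$[h_1]\leq C\eta^{-3},\qquad[h_2]\leq C\eta^{-8},\qquad[h_3]\leq C\eta^{-9}.$$
The source of $h_4$ acts only during $[4b,6b]$. Hence $[h_4(t)]\leq C\eta^{-10}$ for all $t$. Moreover, by \eqref{disp},
$$[h_4(t)]\leq\frac C{\eta b}\int_{4b}^{6b}\frac{\|h_3(s)\|_1}{(t-s)^d}\,ds\leq\frac C\eta\qquad\mbox{for }t\geq\frac12.$$
This last bound uses only the number of clusters, which is why the estimates do not deteriorate. For $k_0$ large, we obtain (b) for stage $k+1$.

\medskip\noindent\textit{Numbers.} For the three rows of the table, the left side of \eqref{small} is at most
$$C\eta^{14}\eta^{-1}\eta^{-11},\qquad C\eta^{14}\,b\,\eta^{-8},\qquad C\eta^{-5}\,b\,\eta^{-9}$$
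respectively. Each is at most $C\eta$, so Lemma \ref{capture} applies. It shows first that at least $\nu_k-C\eta$ particles enter $\cC_1$ before time $b$.

The number of particles which leave $\cC_1$ during $[b,2b]$ is $(\eta^2b)^{-1}\int_b^{2b}\|n_{h_1}\|_2^2dt\leq1$. At some time in this interval, we therefore have $\|h_1\|_1^2\leq2^d\|n_{h_1}\|_2^2\leq2^d\eta^2$. So at least $\nu_k/2-C\eta$ particles enter $\cC_2$ before time $2b$.

By Lemma \ref{capture}, at least $\nu_k/2-C\eta$ particles enter $\cC_3$ before time $3b$. Applying the lemma to each $\cC_{3,i}$ and summing, we see that at least $\nu_k/2-C\eta$ particles enter the next set $\cC_0$. We conclude by changing the unit of number.\fin

\noindent\underline{End of the proof of Theorem \ref{main}}: By Proposition \ref{step}, $\nu_k\geq1-C\eta_{k_0}$ for all $k$. At the time $-b$ of stage $k$, no cluster has been activated yet, so $\|h_0\|_1\geq1-C\eta_{k_0}$ by Lemma \ref{capture}. In physical units, the particles with $m\geq R_k$ then carry a mass at least $1-C\eta_{k_0}$. The total mass is at most $M(0)\leq1+C\eta_{k_0}$, since the upper bound of Section 3 holds for any kernel.

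The function $\Phi=m\ind_{\{m<R_k\}}$ satisfies $\Phi'\leq\Phi+\Phi^\star$, so $\int\Phi f$ is nonincreasing by \eqref{weak}. At the physical time $1$, we deduce that
$$\int m\ind_{\{m<R_k\}}f(1)\leq C\eta_{k_0}.$$
Letting $k\to\infty$, we get $M(1)\leq C\eta_{k_0}$, whereas $M(0)\geq1$. It remains to take $k_0$ large.\fin

\section{Self-similar behaviour for the constant kernel}

We prove Theorem \ref{scaling}. Here $\Omega=\T^d$, $A=1$, $B=0$, and the constants may depend on $f^0$. For a function $u(x)$, we denote its mean by $\bar u$ and set $\Var u=\|u-\bar u\|_2^2$.

If $\Phi=1$, or if $\Phi$ is bounded and $1-\Phi$ is the exponential of a linear function, then $\Phi'-\Phi-\Phi^\star=-\Phi\Phi^\star$. For $u=\int_Y\Phi f\,dy$, formula \eqref{weak} becomes
\begin{equation}\label{ric}
\frac{d\bar u}{dt}=-\frac12\int_{\T^d}u^2dx=-\frac12\bar u^2-\frac12\int_{\T^d}(u-\bar u)^2dx.
\end{equation}
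In particular $N(t)\leq(1/N(0)+t/2)^{-1}\leq2/t$. Without its last term, \eqref{ric} is the Riccati equation of the homogeneous theory. We have to show that this term is small.

\subsection{Homogenization}

For $a\in\R^d$, completed by zeros, the function $f_a(t,x,m,p,e)=f(t,x+ta,m,p+ma,e)$ is again a solution. By \eqref{stab},
\begin{equation}\label{boost}
\|\sqrt{f_a(t)}-\sqrt{f(t)}\|_2^2\leq J(f^0)|a|^2.
\end{equation}

\begin{Lemma}\label{homog}
Let $t>0$ and $u=\int_Y\Phi f(t)\,dy$.

(i) If $\Phi=\Phi(m)$ and $0\leq\Phi\leq1$, then $\Var u\leq C(\bar u\,t^{-2}+t^{-4})$. In particular $\Var u\leq Ct^{-3}$ for $t\geq1$.

(ii) If $d\leq2$, if $\Phi(m,p)$ is $K$-Lipschitz in $p$, and if $\int(m^2+|\Phi|^2)f(t)<\infty$, then
$$\Var u\leq Ct^{-2}\Big(K^2+\int|\Phi|^2f(t)\Big).$$
\end{Lemma}

\pf (i) Let $w=\sqrt u$. By the triangle inequality in $L^2(\Phi\,dy)$ and \eqref{boost}, we have $\|w(\cdot+ta)-w\|_2\leq C|a|$. So $\|\nabla w\|_2\leq C/t$. Now
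$$\Var u\leq\|w^2-\bar w^2\|_2^2\leq8\bar w^2\|w-\bar w\|_2^2+2\|w-\bar w\|_4^4,$$
and $\bar w^2\leq\bar u$. We conclude by the Poincar\'e-Sobolev inequality.

(ii) We write
$$u(x+ta)-u(x)=\int_Y\big(\Phi(m,p+ma)-\Phi(m,p)\big)f_a\,dy+\int_Y\Phi\,(f_a-f)\,dy.$$
By \eqref{boost} and the Cauchy-Schwarz inequality, its $L^1$ norm is at most
$$KM(0)|a|+C|a|\big(2\|\Phi\sqrt f\|_2+K|a|\,\|m\sqrt f\|_2\big).$$
Letting $a\to0$, we bound the total variation of $u$ by $C(K+\|\Phi\sqrt f\|_2)/t$. In dimension $d\leq2$, the total variation controls $\|u-\bar u\|_2$.\fin

\subsection{The distribution of masses}

For $s>0$, let $U(t,s)=\int(1-e^{-sm})f(t)$. By \eqref{ric} and Lemma \ref{homog} (i),
\begin{equation}\label{U}
\frac12U^2\leq-\partial_tU\leq\frac12U^2+C\Big(\frac U{t^2}+\frac1{t^4}\Big).
\end{equation}
Since we have not excluded gelation for $d=3$, we must show that some mass remains.

\begin{Lemma}\label{Minf}
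The function $\mathcal M(t):=t^{3/2}U(t,t^{-3/2})$ has a limit $M_\infty\in\,]0,M(0)]$ as $t\to\infty$.
\end{Lemma}

\pf By Lemma \ref{homog} (i), $\|n_f-N\|_1$ is integrable on $]0,+\infty[$. So $|n_f-N|$ has a finite integral along almost every characteristic. Moreover,
$$f(t,x+tv,y)\geq f^0(x,y)\exp\Big(-\int_0^tn_f(\tau,x+\tau v)\,d\tau\Big),$$
and $\int_0^tN\leq2\log(1+N(0)t/2)$. We deduce that $U(t,1)\geq ct^{-2}$ for $t\geq1$. Then $\partial_t(1/U(t,1))\leq C$ by \eqref{U}, which improves the bound to $U(t,1)\geq c/t$.

The function $V=U/s$ is at most $M(0)$, and it is nonincreasing in $t$ and in $s$. In particular $\mathcal M(t)\geq V(t,1)\geq c/t$. By \eqref{U},
$$-\partial_tV\leq C(s+t^{-2})V+Cs^{-1}t^{-4}.$$
We take $s=t^{-3/2}$ and integrate from $t$ to $t'\leq t^{5/4}$. This gives
$$\mathcal M(t')\geq V(t',t^{-3/2})\geq(1-Ct^{-1/4})\mathcal M(t)-Ct^{-3/2}.$$
For large $t$, we iterate along $t,t^{5/4},t^{25/16},\dots$. The inequality between the extreme members then holds for all $t'\geq t$, with a larger $C$. It shows that $\liminf\mathcal M\geq\limsup\mathcal M$. The limit is positive because $\mathcal M(t)\geq c/t$.\fin

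Fix $\sigma>0$, and set $s=\sigma/T$ and $t_1=s^{-2/3}$. As $T\to\infty$, Lemma \ref{Minf} gives $1/U(t_1,s)\sim T/(\sigma M_\infty)$. On $[t_1,T]$, as long as $1/U\leq(1+1/(\sigma M_\infty))T$, we have $t^2U\geq cT^{1/3}$, so that $\partial_t(1/U)=1/2+O(T^{-1/3})$ by \eqref{U}. By continuity, this persists up to time $T$ when $T$ is large. Therefore
$$T\,U(T,\sigma/T)\longrightarrow\Big(\frac1{\sigma M_\infty}+\frac12\Big)^{-1}.$$
Since $U\leq N\leq2/T$ and $\sigma$ is arbitrary, we have $TN(T)\to2$, and thus
$$T\int e^{-\sigma m/T}f(T)\longrightarrow\frac4{2+\sigma M_\infty}\qquad\mbox{for all }\sigma\geq0.$$
This is the Laplace transform of the profile. The continuity theorem proves Theorem \ref{scaling} (i) after integration in $x$. By Lemma \ref{homog} (i), the difference between the left side and its mean is $O(t^{-1/2})$ in $L^2$.\fin

\subsection{The distribution of momenta}

We now make the assumptions of Theorem \ref{scaling} (ii), and set $q=p-mv_0$. Mass is conserved by Theorem \ref{main}.

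\begin{Lemma}\label{cov}
The moment $\int m^2f$ is locally bounded in time, $\int qf=0$, and $\mathcal Q(t):=\int q\otimes q\,f$ converges to a positive definite matrix $M\Sigma$.
\end{Lemma}

\pf The function $W=\min(m+|q|,K)$ satisfies $W'\leq W+W^\star$. By \eqref{weak}, Lemma \ref{gn} with $\vartheta=1/2$, and \eqref{fisher},
$$\frac d{dt}\int W^2f\leq\Big\|\int_YWf\,dy\Big\|_2^2\leq C\int W^2f.$$
Letting $K\to\infty$, we see that $\int(m+|q|)^2f$ and $\|\int_Y(m+|q|)f\,dy\|_2$ are locally bounded. We can then take $\Phi=1-e^{i\xi\cdot q}$ in \eqref{ric}, integrate in time, and expand at $\xi=0$. The first order gives $\int qf=0$. The second order gives
$$\frac{d\mathcal Q}{dt}=\int_{\T^d}j\otimes j\,dx,\qquad\mbox{where }j=\int_Yqf\,dy.$$
So $\mathcal Q$ is nondecreasing. As $j$ has mean zero, Lemma \ref{homog} (ii) yields $\frac d{dt}\operatorname{tr}\mathcal Q\leq Ct^{-2}(1+\operatorname{tr}\mathcal Q)$, and $\mathcal Q$ is bounded. Finally, $\mathcal Q(0)$ is positive definite because $f^0$ is a nonzero density.\fin

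\noindent\underline{End of the proof of Theorem \ref{scaling}}: Fix $\sigma\geq0$ and $\xi\in\R^3$. Let
$$\Phi=1-\exp\Big(-\frac{\sigma m}T+\frac{i\xi\cdot q}{\sqrt T}\Big),\qquad Z(t)=T\int\Phi f(t).$$
We have $|\Phi|^2\leq C(m+|q|^2)/T$, and $\Phi$ is $CT^{-1/2}$-Lipschitz in $p$. By \eqref{ric} and Lemmas \ref{homog} (ii) and \ref{cov},
$$\Big|\frac{dZ}{dt}+\frac{Z^2}{2T}\Big|\leq\frac C{t^2},$$
uniformly in $T$. For fixed $t_0$, since $\int qf=0$, dominated convergence gives $Z(t_0)\to\sigma M+\frac12\xi\cdot\mathcal Q(t_0)\xi$ as $T\to\infty$.

In the variable $t/T\in[t_0/T,1]$, we thus have the equation $Z'=-Z^2/2$, with a perturbation of integral at most $C/t_0$. The initial value is close to $z:=M(\sigma+\frac12\xi\cdot\Sigma\xi)\geq0$, from which the unperturbed solution stays bounded. We apply Gronwall's lemma, let $T\to\infty$ and then $t_0\to\infty$, and obtain $Z(T)\to z/(1+z/2)$. Since $TN(T)\to2$,
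$$T\int e^{-\sigma m/T+i\xi\cdot q/\sqrt T}f(T)\longrightarrow\frac4{2+M(\sigma+\frac12\xi\cdot\Sigma\xi)}.$$
This is the Laplace-Fourier transform of the profile, so the spatial means converge. Finally, Lemma \ref{homog} (ii), applied to $\Phi=\varphi(m/t,q/\sqrt t)$, shows that the left side in Theorem \ref{scaling} (ii) differs from its mean by $O(t^{-1/2})$ in $L^2$.\fin

\end{document}
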